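# Stability of $L^2$ Fourier Restriction Estimates for Surfaces in Three Dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Background and Statement of Results

Let $\phi$ be a smooth real-valued function on $Q=[-1,1]^2$. Assume that $\phi$ is of *finite type* at the origin, meaning that some derivative of order at least two is nonzero there. Write $\gamma_\phi(t)=(t_1,t_2,\phi(t))$, and for $U\subset Q$ and $z\in\mathbb R^3$ put
$$E_{\phi,U}\,g(z)=\int_U e^{iz\cdot\gamma_\phi(t)}g(t)\,dt. \tag{1.1}$$
The $L^{q'}\to L^2$ restriction estimate for the graph of $\phi$ is dual to
$$\|E_{\phi,U}\,g\|_{L^q(\mathbb R^3)}\le C\|g\|_{L^2(U)}. \tag{1.2}$$
We define the *restriction index* $q(\phi)$ to be the infimum of those $q$ for which (1.2) holds on some neighborhood $U$ of the origin. The index $q(\phi,t)$ at another interior point $t$ is defined in the same way.

If the Gaussian curvature is nonzero, the Stein–Tomas theorem gives $q(\phi)=4$. Ikromov and Müller [IM2] computed $q(\phi)$ in terms of Newton polygons and proved (1.2) at the endpoint. Their theorem covers all real-analytic $\phi$, and smooth $\phi$ satisfying a factorization hypothesis called Condition (R). Li [L] proved related estimates for arbitrary smooth surfaces, with a power of the curvature as a weight.

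We ask whether (1.2) survives when $\phi$ is replaced by a nearby function $\phi+f$. For sublevel sets the corresponding question has a classical answer.

**Definition 1.1.** The *growth index* $j(F)$ of a smooth function $F$ with $F(0)=0$ is the supremum of those $j$ for which $|\{t\in U:|F(t)|<\epsilon\}|=O(\epsilon^j)$ on some neighborhood $U$ of the origin.

**Theorem** (Karpushkin [K2]; see also [PSS]). *Let $P\not\equiv0$ be real-analytic near the origin of $\mathbb R^2$, with $P(0)=0$ and $\nabla P(0)=0$. There are $s,\eta,C>0$ with the following property. If $u$ is real-analytic and has a holomorphic extension bounded by $\eta$ on the closed ball of radius $s$ in $\mathbb C^2$, then for $0<\epsilon<1/2$,*
$$|\{|t|<s:\ |P(t)+u(t)|<\epsilon\}|\le C\epsilon^{j(P)}|\ln\epsilon|. \tag{1.3}$$

Karpushkin also proved this for oscillatory integrals [K1]. Normalize $\phi(0)=0$ and $\nabla\phi(0)=0$, and let $h(\phi)$ be the height defined below. His result and Greenleaf's theorem [Gl] then show that (1.2) is stable under analytic perturbations when $q>2h(\phi)+2$. This range is in general too small. For $\phi=(t_2-t_1^2)^n$ with $n\ge3$, one has $q(\phi)=2n$ but $2h(\phi)+2=2n+2$.

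Müller [GOPSS, Problem 8] asked whether the sharp range persists at least when $f$ is flat at the origin. Li, Wang and Wang [LWW] recently proved this away from the endpoint for $(t_2-t_1^m)^n$ and some related families, on a neighborhood depending on $f$. They also obtained uniform estimates on certain curved strips.

In this paper we prove stability of the whole non-endpoint range, for every surface of finite type and all small smooth perturbations, with uniform neighborhoods and constants. We also show that no such theorem holds in higher dimensions. Two more definitions are needed.

**Definition 1.2.** The *Newton polygon* of $F$ is the convex hull of the quadrants $(a,b)+[0,\infty)^2$, taken over the monomials $t_1^at_2^b$ in the Taylor series of $F$. The *Newton distance* is the least $d$ with $(d,d)$ in this polygon. The *height* $h(F)$ is the supremum of the Newton distances over all smooth coordinate systems centered at the origin.

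**Definition 1.3.** For an orthonormal basis $O=(\omega_1,\omega_2,\omega_3)$ of $\mathbb R^3$, the *frame product* of $\phi$ is
$$F_O(t)=\prod_{i=1}^3\omega_i\cdot\big(\gamma_\phi(t)-\gamma_\phi(0)\big). \tag{1.4}$$

In Theorems 1.1–1.3, $\phi$ is of finite type at the origin, and $f$ denotes a smooth real-valued function on $Q$.

**Theorem 1.1.** *Let $q>q(\phi)$. There are a neighborhood $U$ of the origin, an integer $N$, and $\delta,C>0$ such that whenever $\|f\|_{C^N(Q)}\le\delta$,*
$$\|E_{\phi+f,U}\,g\|_{L^q(\mathbb R^3)}\le C\|g\|_{L^2(U)}\qquad\text{for all } g\in L^2(U). \tag{1.5}$$

The proof identifies the index by a formula in which the perturbation is easy to follow.

**Theorem 1.2.** *We have $q(\phi)=2\max_O h(F_O)$.*

For example, if $\phi=(t_2-t_1^2)^n$, the standard basis gives $t_1t_2(t_2-t_1^2)^n$. Its height is $\max(n,(2n+3)/3)$, in agreement with [IM2]. Heights depend only on Taylor series, so Theorem 1.2 also answers Müller's question, apart from the endpoint, for every surface of finite type.

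In Theorem 1.1 the neighborhood of $\phi$ depends on $q$. The next theorem removes this dependence and shows that the index is upper semicontinuous in a strong sense.

**Theorem 1.3.** *There are a neighborhood $U$ of the origin, an integer $N$ and $\delta>0$ such that*
$$q(\phi+f,t)\le q(\phi)\qquad\text{whenever } \|f\|_{C^N(Q)}\le\delta \text{ and } t\in \overline U.$$
*For these $f$, (1.5) holds on $U$ for every $q>q(\phi)$. For fixed $q$, the constant is uniform when $f$ also ranges over a bounded subset of $C^\infty(Q)$.*

When $\phi+f$ is real-analytic, Theorem 1.3 and [IM2] give (1.5) at $q=q(\phi)$ as well, with a constant depending on $f$. We do not prove a uniform bound at that endpoint.

As with Varchenko's example for oscillatory integrals [V], stability is special to two variables. The definitions above extend verbatim to graphs over $\mathbb R^n$.

**Theorem 1.4.** *Let $n\ge3$ and $\phi_a(t)=(|t|^2-a^2)^4$ on $\mathbb R^n$. Then $q(\phi_0)\le 2+16/n<8$, while $q(\phi_a,t)\ge8$ whenever $|t|=a>0$. Hence Theorems 1.1 and 1.3 fail for hypersurfaces in $\mathbb R^{n+1}$.*

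We now describe the proof. Knapp's example shows that (1.2) forces the surface measure of each box $B$ to be $O(|B|^{2/q})$. This is Oberlin's affine curvature condition [O], [Gr]. It involves all positions, orientations and shapes of boxes. However, a box meeting the surface lies in a sublevel set of a product like (1.4), and these products form a compact family of functions of two variables. In Section 2 we use this to deduce from Karpushkin's theorem that the box condition is stable. Taking the worst product over all bases also appears in algebraic geometry, in the $\delta$-invariant of Fujita and Odaka [FO].

It remains to recover (1.2) from the box condition, with constants that do not see the singularities of $\phi+f$. In Sections 3 and 4 we do this for polynomials of bounded degree, up to a factor $R^\epsilon$ on balls of radius $R$. We cut the surface into curved strips and use the broad–narrow method of Bourgain and Guth [BG], with induction on the volume of a box. Section 5 passes to smooth functions and removes the factor $R^\epsilon$.

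## 2. Lemmas about sublevel sets and boxes

Each frame product vanishes to order at least three at the origin. None is flat, since $\phi$ is of finite type. We use the following known facts about such functions.

**Lemma 2.1.** *Let $F$ be smooth, not flat, and vanishing to order at least three at the origin.*

**a)** ([IM1]) *In suitable smooth coordinates the Newton distance $d$ of $F$ equals $h(F)$. If in these coordinates $(d,d)$ is interior to a compact edge, then the sum $P$ of the Taylor terms on that edge satisfies $h(P)=h(F)$.*

**b)** ([G]) *$j(F)=1/h(F)$.*

At the cost of a small power, Karpushkin's theorem extends to smooth functions.

**Lemma 2.2.** *Let $F\in C^\infty(Q)$ be as in Lemma 2.1, and let $0<\beta<j(F)$. There are a neighborhood $U$ of the origin and $N,\delta,C$ such that $\|G-F\|_{C^N(Q)}\le\delta$ implies*
$$|\{t\in U:|G(t)|<\epsilon\}|\le C\epsilon^\beta\qquad\text{for all }\epsilon>0.$$

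**Proof.** Work in the coordinates of Lemma 2.1a). We choose a supporting line $\kappa_1a+\kappa_2b=1$ of the Newton polygon, with $\kappa_1,\kappa_2>0$, and let $P$ be the sum of the Taylor terms on it.

If $(d,d)$ is interior to a compact edge, take the line containing that edge. Otherwise $(d,d)$ is a vertex or lies on a ray issuing from a vertex, and we take a line meeting the polygon only at that vertex. Then $P=ct_1^at_2^b$ with $\max(a,b)=d$. In either case $j(P)=j(F)$. By Taylor's theorem,
$$F_\rho(t)=\rho^{-1}F(\rho^{\kappa_1}t_1,\rho^{\kappa_2}t_2)$$
tends to $P$, with all derivatives, on compact sets as $\rho\to0$.

Choose $N>\deg P$ with $\beta+2/N<j(P)$. Let $s,\eta$ be as in (1.3), and let $S$ be a square about the origin contained in $\{|t|<s\}$. Choosing first $\rho$ and then $\delta$, we can make $G_\rho-P$ as small as we wish in $C^N(S)$. Every Taylor polynomial of $G_\rho$ of degree $N-1$ at a point of $S$ is then of the form $P+u$, with $u$ admissible in (1.3).

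For small $\epsilon$, divide $S$ into $O(\epsilon^{-2/N})$ squares of side at most $\epsilon^{1/N}$. On each of them $G_\rho$ is within $\epsilon$ of such a Taylor polynomial. Hence
$$|\{t\in S:|G_\rho(t)|<\epsilon\}|\lesssim\epsilon^{\,j(P)-2/N}|\ln\epsilon|\lesssim\epsilon^\beta .$$
Undoing the fixed changes of variable proves the lemma. ∎

By Lemma 2.2 the function $O\mapsto j(F_O)$ is lower semicontinuous. It therefore attains a positive minimum
$$\alpha=\min_O j(F_O). \tag{2.1}$$
If $\omega_3$ is normal to the surface at $\gamma_\phi(0)$, then $F_O=O(|t|^4)$. Thus $\alpha\le1/2$.

For a function $\psi$, let $\mu_{\psi,U}$ be the image of Lebesgue measure on $U$ under $\gamma_\psi$.

**Lemma 2.3.** *Let $0<\beta<\alpha$. There are a neighborhood $U_0$ of the origin and $N_0,\delta_0,\kappa$ such that if $\|\psi-\phi\|_{C^{N_0}(Q)}\le\delta_0$, then*
$$\mu_{\psi,U_0}(W)\le\kappa|W|^\beta\qquad\text{for every convex }W\subset\mathbb R^3. \tag{2.2}$$

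**Proof.** Consider the functions
$$G(t)=\prod_{i=1}^3\omega_i\cdot\big(\gamma_\psi(t)-\gamma_\psi(t_0)\big).$$
Such a $G$ is close to $F_{O'}$ in $C^N(Q)$ when $O$ is close to $O'$, $t_0$ is close to the origin, and $\psi$ is close to $\phi$ in $C^N(Q)$. Apply Lemma 2.2 to each $F_{O'}$ and use the compactness of the orthogonal group. We obtain $U_0,N_0,\delta_0,C$ such that
$$|\{t\in U_0:|G(t)|<\epsilon\}|\le C\epsilon^\beta$$
for all $O$, all $t_0\in U_0$, and all $\psi$ as in the statement.

Let $B$ be a rectangular box with edges parallel to $\omega_1,\omega_2,\omega_3$, containing a point $\gamma_\psi(t_0)$ with $t_0\in U_0$. Then $|G|\le|B|$ on $\gamma_\psi^{-1}(B)$, so $\mu_{\psi,U_0}(B)\lesssim|B|^\beta$. By John's theorem every convex body lies in a rectangular box of comparable volume, and (2.2) follows. ∎

**Lemma 2.4.** *If (1.2) holds for some $q<\infty$, then $\mu_{\phi,U}(B)\lesssim|B|^{2/q}$ for all rectangular boxes $B$. Moreover, $q\ge2/\alpha$.*

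**Proof.** Write $\mu=\mu_{\phi,U}$, and let $g$ be the indicator function of $U\cap\gamma_\phi^{-1}(B)$. Then $|E_{\phi,U}g|\ge\mu(B)/2$ on a dual box of volume comparable to $1/|B|$. So (1.2) gives $\mu(B)|B|^{-1/q}\lesssim\mu(B)^{1/2}$, which is the first assertion.

Now suppose $|F_O(t)|<\epsilon$, and let $\ell_i(t)$ be the three factors in (1.4). Let $b_i$ be the least number of the form $2^k\epsilon$, $k\ge0$, with $|\ell_i(t)|\le b_i$. The $\ell_i$ are bounded, so $b_1b_2b_3\lesssim\epsilon$, and only $O(|\ln\epsilon|^3)$ triples occur. Thus the sublevel set has measure $O(\epsilon^{2/q}|\ln\epsilon|^3)$. It follows that $j(F_O)\ge2/q$ for every $O$. ∎

The last lemma of this section is a real counterpart of the ascending chain condition for two-dimensional singularity exponents; compare [PS].

**Lemma 2.5.** *The set of all Newton distances of functions of two variables contains no infinite strictly decreasing sequence.*

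**Proof.** It suffices to consider distances $d\le H$. If $(d,d)$ is a vertex or lies on a ray, then $d$ is an integer. Otherwise $(d,d)$ is interior to an edge from $(a,b)$ to $(a',b')$, where $a<d<b$ and $b'<d<a'$. The line containing the edge has coefficients $\kappa_1,\kappa_2>0$ with $\kappa_1+\kappa_2=1/d$.

By symmetry we may assume $\kappa_2\ge1/(2d)$. Then $b\le2H$, so $(a,b,b')$ takes finitely many values. For each of these,
$$d=b-\frac{(b-a)(b-b')}{a'-a+b-b'}$$
is an increasing function of the integer $a'$. So the distances at most $H$ lie in a finite union of increasing sequences. ∎

## 3. Lemmas about curved strips

The *complexity* of a semialgebraic set bounds the number and degrees of the polynomials defining it. The complexity of a function is that of its graph. We use the following standard facts [BCR], with all bounds depending only on complexity.

- Semialgebraic sets have boundedly many connected components, and they admit cylindrical decompositions into boundedly many smooth cells.
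- Projections of semialgebraic sets are semialgebraic, and they admit semialgebraic sections.
- A semialgebraic function of one variable is smooth and monotone on each of boundedly many intervals, whose union omits only boundedly many points of its domain.

In particular, a bounded semialgebraic function of one variable has bounded variation. Also, a semialgebraic map from a subset of $\mathbb R^3$ to $\mathbb R^3$ takes each value at boundedly many points where its Jacobian is nonzero.

In Sections 3 and 4, implicit constants may depend on complexity, but $C$ in an expression $K^C$ is absolute. Fix $K\ge2$. A *slab* is a set $\{\xi:|\omega\cdot\xi-b|\le1/K\}$ with $|\omega|=1$. A *curved strip of width $w$* is a set
$$\Sigma=\{(x,y,h(x,y)):x\in I,\ |y-y_0(x)|<r(x)\}\subset[-1,1]^3. \tag{3.1}$$
Here $I$ is an open interval, and $y_0,r,h$ are smooth and semialgebraic, with
$$w/2\le r\le w,\qquad |h_x|\le1,\qquad |h_y|\le1 .$$
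On $\Sigma$ we use the normal and tangent vectors
$$n=(-h_x,-h_y,1),\qquad T=(1,\ y_0',\ h_x+y_0'h_y). \tag{3.2}$$
Thus $T$ is the velocity of the curves on $\Sigma$ along which $y-y_0(x)$ is constant.

The first lemma is a simple case of Yomdin's quantitative Sard theorem [Y].

**Lemma 3.1.** *The part of $\Sigma$ on which $\nabla h$ lies in a given square of side $1/K$ is covered by $O(1)$ slabs.*

**Proof.** Let $\sigma$ be the center of the square, let $S$ be the corresponding set of points $(x,y)$, and put $H=h-\sigma\cdot(x,y)$. Then $|\nabla H|\le1/K$ on $S$. Choose a semialgebraic $p:H(S)\to S$ with $H(p(s))=s$. Differentiating gives $1\le|p'(s)|/K$ at all but finitely many $s$. Since $p$ has bounded variation, $|H(S)|\lesssim1/K$. As $H(S)$ has $O(1)$ components, the lemma follows. ∎

For thin strips we need a decomposition along the strip instead.

**Lemma 3.2.** *Suppose $w\le1/K$. Then $I$ can be partitioned into $O(K)$ intervals $I_k$ so that the parts $\Sigma_k$ of $\Sigma$ above them have the following properties.*

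**a)** *Each $\Sigma_k$ is covered by $O(1)$ slabs.*

**b)** *For each unit vector $\omega$, there are only $O(1)$ indices $k$ such that $|\omega\cdot T|\le1/K$ at some point of $\Sigma_k$.*

**Proof.** Call an interval $J\subset I$ *planar* if the part of $\Sigma$ above $J$ lies within distance $8/K$ of some plane. Subintervals of planar intervals are planar, and so is every interval of length at most $1/K$.

Divide $I$ into $O(K)$ intervals of length at most $1/K$. Going from left to right, group them into consecutive planar blocks $I_k$, each as long as possible. This gives a). By maximality, no planar interval contains two consecutive blocks. Hence a planar interval meets at most three blocks.

Let $Z$ be the set of $x\in I$ such that $|\omega\cdot T|\le1/K$ at some point $p(x)=(x,s(x),h(x,s(x)))$ of $\Sigma$. We may take $s$ semialgebraic. Then $Z$ is a union of $O(1)$ points and intervals, on each of which $s-y_0$ is smooth and monotone. On such an interval,
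$$p'=T+(s-y_0)'\,(0,1,h_y).$$
Since $|s-y_0|<w$, the function $\omega\cdot p$ varies there by at most $2/K+2\sqrt2\,w\le5/K$. Every point of $\Sigma$ above $x$ is within $2\sqrt2\,w\le3/K$ of $p(x)$. So $Z$ is a union of $O(1)$ planar intervals, and b) follows. ∎

For a finite measure $\nu$ on $\mathbb R^3$, write $E_\nu g(z)=\int e^{iz\cdot\xi}g(\xi)\,d\nu(\xi)$.

**Lemma 3.3.** *Suppose that $\nu_1,\dots,\nu_k$ have mass at most $a$, and that $\nu_1*\dots*\nu_k$ has a density bounded by $b$. Then for $q\ge2k$,*
$$\Big\|\prod_{i=1}^kE_{\nu_i}g_i\Big\|_{q/k}\lesssim b^{k/q}a^{k/2-k^2/q}\prod_{i=1}^k\|g_i\|_{L^2(\nu_i)}. \tag{3.3}$$

**Proof.** For a test function $\chi$, the Cauchy–Schwarz inequality gives
$$\Big|\int\chi(\xi_1+\dots+\xi_k)\prod_i g_i(\xi_i)\,d\nu_i(\xi_i)\Big|\le b^{1/2}\|\chi\|_2\prod_i\|g_i\|_{L^2(\nu_i)}.$$
By Plancherel's theorem this is the case $q=2k$. The case $q=\infty$ is immediate, and Hölder's inequality gives the others. ∎

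## 4. The Main Argument

Throughout this section $0<\beta\le1/2$ and $q=2/\beta$, so that $q\ge4$. The following lemma is the inductive step.

**Lemma 4.1.** *Let $R\ge2$. Let $\nu$ be a measure on a semialgebraic subset of a smooth surface, supported in $[-1,1]^3$. Suppose that its density with respect to area is semialgebraic and lies between $R^{-7}$ and $R^7$, and that*
$$\nu(W)\le|W|^\beta\qquad\text{for all convex }W. \tag{4.1}$$
*Let $X\subset\mathbb R^3$ satisfy $|X|\le R^7$. Let $m$ be the least constant such that $\|E_\nu g\|_{L^q(X)}\le m\|g\|_{L^2(\nu)}$ whenever $g$ is supported in a slab. Then for all $g$,*
$$\|E_\nu g\|_{L^q(X)}\lesssim(\ln R)^2\,(m+K^C)\,\|g\|_{L^2(\nu)}. \tag{4.2}$$

**Proof.** Divide the surface according to which component of its normal is largest, and according to the dyadic size of the density. Take a cylindrical decomposition of each part, and divide each two-dimensional cell according to the dyadic size of its width. The parts of width less than $R^{-14}$ have mass $O(R^{-7})$, so the trivial $L^\infty$ bound handles them.

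Up to a null set and permutations of the coordinates, what remains is a union of $O((\ln R)^2)$ curved strips of bounded complexity. On each, $d\nu$ is comparable to $\rho\,dx\,dy$ for a constant $\rho$. It suffices to prove (4.2), without the logarithms, for $g$ supported on one such strip $\Sigma$.

Let $c(x)=(x,y_0(x),h(x,y_0(x)))$ be its central curve. Since $c$ has bounded variation, $|c'|\le K$ outside $O(1)$ intervals of total length $O(1/K)$. On the remaining intervals $c'$ has variation $O(K)$. So $|c''|\le K^2$ outside a further $O(1)$ intervals of total length $O(1/K)$. The part of $\Sigma$ above an interval of length $O(1/K)$ is covered by $O(1)$ slabs. We may therefore assume
$$|I|\ge1/K,\qquad |c'|\le K,\qquad |c''|\le K^2. \tag{4.3}$$
In particular $|T|\lesssim K$. Applying (4.1) to the cube gives $\rho w|I|\lesssim1$, and so
$$\rho w\lesssim K. \tag{4.4}$$

Write $u=E_\nu g$ and $\|g\|=\|g\|_{L^2(\nu)}$. For $\tau\subset\Sigma$, put $u_\tau=E_\nu(g1_\tau)$ and $\nu_\tau=\nu|_\tau$. If the sets $\tau$ are disjoint and each is covered by $O(1)$ slabs, then
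$$\big\|\max_\tau|u_\tau|\big\|_{L^q(X)}\le\Big(\sum_\tau\|u_\tau\|^q_{L^q(X)}\Big)^{1/q}\lesssim m\|g\|, \tag{4.5}$$
because $q\ge2$. There are now three cases.

**Case 1: $w>1/K$.** By (4.4), $\rho\lesssim K^2$. Partition $\Sigma$ into $O(K^2)$ sets $\tau$ according to which square of a grid of side $1/K$ contains $\nabla h$. At each point $z$, separate the largest term and its neighbors from the other terms. This gives
$$|u|\lesssim\max_\tau|u_\tau|+K^2\max_{\tau_1,\tau_2}|u_{\tau_1}u_{\tau_2}|^{1/2},$$
where the last maximum is over pairs with nonadjacent squares. The first term is bounded by Lemma 3.1 and (4.5).

For a nonadjacent pair, one of $h_x,h_y$ differs by at least $1/K$ between $\tau_1$ and $\tau_2$. Suppose it is $h_x$, the other case being the same. Write $p_i=(x_i,y_i,h(x_i,y_i))\in\tau_i$. For fixed $y_2$, the map $(x_1,y_1,x_2)\mapsto p_1+p_2$ has Jacobian $h_x(p_2)-h_x(p_1)$ and bounded multiplicity. Changing variables and then integrating in $y_2$ shows that $\nu_{\tau_1}*\nu_{\tau_2}$ has density $O(\rho^2K)$. Lemma 3.3 now bounds $\|u_{\tau_1}u_{\tau_2}\|_{q/2}$ by $O(K^C\|g\|^2)$. Summing over pairs completes this case.

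In the other two cases $w\le1/K$. Take the sets $\Sigma_k$ of Lemma 3.2, and let $\mathcal K(\omega)$ be the set of $O(1)$ indices in part b). Divide each $\Sigma_k$ into sets $\tau$ on which $n$ and $T$ vary by at most $c_0K^{-4}$, where $c_0$ is a small constant. There are $O(K^C)$ sets $\tau$ in all, and each has mass $O(\rho w)$. We use the coordinates $x$ and $v=y-y_0(x)$ on $\Sigma$. This change of variables has Jacobian one, and $|v|<w$.

**Case 2: $w\le1/K$ and $\beta\ge1/3$.** Fix $z$, and choose $\tau_1$ with $|u_{\tau_1}(z)|$ maximal. Let $\omega$ be the direction of $n$ at a point of $\tau_1$. The sets $\Sigma_k$ with $k\in\mathcal K(\omega)$ contribute $O(\max_k|u_{\Sigma_k}(z)|)$ to $u(z)$. Every $\tau_2$ outside these sets satisfies $|u_{\tau_2}(z)|\le|u_{\tau_1}(z)|$ and
$$|n(p_1)\cdot T(p_2)|\ge\frac1{2K}\qquad(p_1\in\tau_1,\ p_2\in\tau_2). \tag{4.6}$$
Consequently
$$|u|\lesssim\max_k|u_{\Sigma_k}|+K^C\max_{\tau_1,\tau_2}|u_{\tau_1}u_{\tau_2}|^{1/2},$$
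where the pairs satisfy (4.6). The first term is bounded by (4.5).

For fixed $v_2$, the map $(x_1,y_1,x_2)\mapsto p_1+p_2$ has Jacobian $n(p_1)\cdot T(p_2)$. Integrating in $v_2$, we find that $\nu_{\tau_1}*\nu_{\tau_2}$ has density $O(\rho^2wK)$. By Lemma 3.3,
$$\|u_{\tau_1}u_{\tau_2}\|_{q/2}\lesssim(\rho^2wK)^\beta(\rho w)^{1-2\beta}\|g\|^2=K^\beta\rho\,w^{1-\beta}\|g\|^2. \tag{4.7}$$

To bound the right-hand side, apply (4.1) to a short piece of the strip. Take a subinterval of $I$ of length $\theta=w^{1/2}/K$. By (4.3), the part of $\Sigma$ above it lies within $O(w)$ of a tangent line to $c$, in the last two coordinates. So it lies in a convex set of volume $O(\theta w^2)$. Its mass is comparable to $\rho\theta w$, whence $\rho\theta w\lesssim(\theta w^2)^\beta$. This says that
$$\rho\,w^{1-\beta}\lesssim K^{1-\beta}w^{(3\beta-1)/2}\le K,$$
where we used $\beta\ge1/3$. Thus (4.7) is $O(K^2\|g\|^2)$, which completes this case.

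**Case 3: $w\le1/K$ and $\beta<1/3$.** Now $q>6$. Fix $z$ and make three choices.

1. Choose $\tau_1$ with $|u_{\tau_1}(z)|$ maximal. Let $T_1$ be a value of $T$ on $\tau_1$, and let $\omega$ be a unit vector orthogonal to $T_1$.
2. Choose $\tau_2$ with $|u_{\tau_2}(z)|$ maximal among those lying in a $\Sigma_k$ with $k\notin\mathcal K(\omega)$. If $T_2$ is a value of $T$ on $\tau_2$, then $|T_1\times T_2|\ge|T_1|\,|\omega\cdot T_2|\ge1/K$. Let $\omega'$ be the direction of $T_1\times T_2$.
3. Choose $\tau_3$ with $|u_{\tau_3}(z)|$ maximal among those lying in a $\Sigma_k$ with $k\notin\mathcal K(\omega)\cup\mathcal K(\omega')$.

If the second or third choice is impossible, there are only $O(1)$ sets $\Sigma_k$, and $|u(z)|\lesssim\max_k|u_{\Sigma_k}(z)|$. Otherwise $|u_{\tau_3}(z)|\le|u_{\tau_2}(z)|\le|u_{\tau_1}(z)|$. Also $|\det(T_1,T_2,T)|\ge K^{-2}$ on $\tau_3$, so if $c_0$ is small enough,
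$$|\det(T(p_1),T(p_2),T(p_3))|\ge\frac1{2K^2}\qquad(p_i\in\tau_i). \tag{4.8}$$
Therefore
$$|u|\lesssim\max_k|u_{\Sigma_k}|+K^C\max_{\tau_1,\tau_2,\tau_3}|u_{\tau_1}u_{\tau_2}u_{\tau_3}|^{1/3},$$
where the triples satisfy (4.8).

For fixed $v_1,v_2,v_3$, the determinant in (4.8) is the Jacobian of $(x_1,x_2,x_3)\mapsto p_1+p_2+p_3$. So $\nu_{\tau_1}*\nu_{\tau_2}*\nu_{\tau_3}$ has density $O((\rho w)^3K^2)$. By Lemma 3.3 and (4.4), the triple product has $L^{q/3}$ norm $O(K^C\|g\|^3)$. Together with (4.5), this finishes the proof. ∎

We now iterate the lemma. Let $B_R$ denote any ball of radius $R$ in $\mathbb R^3$.

**Theorem 4.2.** *Let $P$ be a polynomial of degree at most $D$, with $|\nabla P|\le\Lambda$ on a square $S\subset Q$. Suppose that $\mu=\mu_{P,S}$ satisfies $\mu(W)\le\kappa|W|^\beta$ for all convex $W$. Then for $\epsilon>0$ and $R\ge1$,*
$$\|E_{P,S}\,g\|_{L^q(B_R)}\le C(\beta,D,\Lambda,\kappa,\epsilon)\,R^\epsilon\|g\|_{L^2(S)}. \tag{4.9}$$

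**Proof.** We may assume that $R$ is large. For a parallelepiped $B$, let $M(B)$ be the best constant in
$$\|E_\mu g\|_{L^q(B_R)}\le M(B)\|g\|_{L^2(\mu)}$$
for $g$ supported in $B$. If $|B|\le R^{-3}$, the trivial bound gives
$$M(B)\lesssim R^{3/q}\mu(B)^{1/2}\lesssim(R^3|B|)^{1/q}\le1. \tag{4.10}$$

Suppose that $|B|>R^{-3}$ and that $B$ has bounded diameter. Let $L$ be an affine map of $B$ onto $[-1,1]^3$, with linear part $L_0$. Then $\|L_0^{-1}\|\lesssim1$ and $\|L_0\|\lesssim R^3$. Put
$$V=|B|/8,\qquad \nu=\kappa^{-1}V^{-\beta}L_*(\mu|_B),\qquad X=(L_0^{-1})^{\mathsf T}B_R .$$
The measure $\nu$ satisfies (4.1). Its density with respect to area is
$$\kappa^{-1}V^{-\beta}\,|L_0\partial_1\gamma_P\times L_0\partial_2\gamma_P|^{-1},$$
and $|X|\lesssim R^3$. So Lemma 4.1 applies, with complexity bounded in terms of $D$. Under this rescaling, operator norms change by the factor $V^{-1/q}(\kappa V^\beta)^{1/2}=\kappa^{1/2}$.

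The intersection of a slab with the cube lies in a box of dimensions $4\times4\times(2/K)$. Its preimage under $L$ is a parallelepiped $B'$ with $|B'|\le4|B|/K$ and $\operatorname{diam}B'\lesssim\operatorname{diam}B$. Hence
$$M(B)\lesssim(\ln R)^2\Big(\sup_{B'}M(B')+K^C\Big). \tag{4.11}$$

Take $K=R^\eta$, and start from a box of bounded diameter containing the surface. After $O(1/\eta)$ applications of (4.11) we reach (4.10). The diameters stay bounded in terms of $\eta$ and $\Lambda$. The resulting bound is $O\big((\ln R)^{O(1/\eta)}R^{C\eta}\big)$. Since $C$ is absolute, (4.9) follows on taking $\eta$ small. ∎

## 5. The proofs of Theorems 1.1–1.4

**Proof of Theorems 1.1 and 1.2.** We show that the conclusion of Theorem 1.1 holds for every $q>2/\alpha$. Taking $f=0$ and using Lemma 2.4 then gives $q(\phi)=2/\alpha$. By (2.1) and Lemma 2.1b), this is Theorem 1.2, and Theorem 1.1 follows too.

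We may assume $q<\infty$. Choose $\beta$ with $2/q<\beta<\alpha$, and set $q_0=2/\beta$, so that $4\le q_0<q$. Take $U_0,N_0,\delta_0,\kappa$ from Lemma 2.3. Since $\phi$ is of finite type, $\partial_e^k\phi(0)\ne0$ for some unit vector $e$ and some $k\ge2$. Fix $\epsilon>0$ so that
$$\lambda:=\frac1{q_0'}+3k\epsilon<\frac1{q'}. \tag{5.1}$$
Let $D\ge\max(N_0,k,1/\epsilon)$ be an integer, and put $N=D+1$. Choose a disk $U_1$ about the origin, with closure in the interior of $U_0$, and choose $\delta\le\delta_0/2$. We take both so small that $|\partial_e^k\psi|$ is bounded below on $U_1$ for all $\psi=\phi+f$ with $\|f\|_{C^N(Q)}\le\delta$. All constants below are uniform in such $\psi$.

We first prove the local estimate
$$\|E_{\psi,U_1}g\|_{L^{q_0}(B_R)}\lesssim R^{3\epsilon}\|g\|_2. \tag{5.2}$$
We may assume that $R$ is large and, by modulating $g$, that $B_R$ is centered at the origin. Cover $U_1$ by $O(R^{2\epsilon})$ squares $S\subset U_0$ of side $R^{-\epsilon}$. Let $P$ be the Taylor polynomial of $\psi$ of degree $D$ at the center of $S$. Let $\chi_S$ be a standard cutoff, equal to one on $S$ and supported in its double. Then
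$$\|\chi_S(P-\psi)\|_{C^{N_0}}\lesssim R^{-\epsilon(D+1-N_0)} .$$
For large $R$, Lemma 2.3 therefore applies to $\psi+\chi_S(P-\psi)$, which equals $P$ on $S$. So Theorem 4.2 applies to $P$, with exponent $q_0$.

On $S$ we also have $|\psi-P|\lesssim R^{-1}$. Expanding $e^{iz_3(\psi-P)}$ in its power series thus transfers (4.9) from $P$ to $\psi$. Summing over the squares proves (5.2).

It remains to pass from balls to $\mathbb R^3$. We use a simple $L^2$ form of the $\epsilon$-removal argument; compare [T]. Fix $\chi\in C_c^\infty(U_1)$ with $0\le\chi\le1$ and $\chi=1$ on a neighborhood $U$ of the origin. Then
$$\Big|\int e^{iz\cdot\gamma_\psi(t)}\chi(t)\,dt\Big|\lesssim|z|^{-1/k}\qquad(|z|\ge1). \tag{5.3}$$
When $|z_3|$ is comparable to $|z|$, this is van der Corput's lemma in the direction $e$ [St]. Otherwise it follows by integration by parts.

For a function $G$ on $\mathbb R^3$, write
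$$\mathcal N(G)^2=\int|\widehat G(\gamma_\psi(t))|^2\chi(t)\,dt .$$
Suppose that $|G|\le1$ and that $G$ is supported in a set of measure at most $V$, where $V\ge1$. Split $G=\sum_iG_i$ along a grid of cubes of side $R=V^k$, and expand $\mathcal N(G)^2$.

By (5.3), the pairs of nonadjacent cubes contribute $O(R^{-1/k}V^2)=O(V)$. By the Cauchy–Schwarz inequality and the dual of (5.2), the other pairs contribute at most a constant times
$$\sum_i\mathcal N(G_i)^2\lesssim R^{6\epsilon}\sum_i\|G_i\|_{q_0'}^2\le R^{6\epsilon}V^{2/q_0'} .$$
The last step uses $q_0'\le2$. Hence
$$\mathcal N(G)\lesssim V^\lambda. \tag{5.4}$$

Finally, let $\|G\|_{q'}=1$. The part of $G$ where $|G|>1$ has $L^1$ norm at most one, so it contributes $O(1)$ to $\mathcal N(G)$. For $l\ge0$, the set where $2^{-l-1}<|G|\le2^{-l}$ has measure $O(2^{lq'})$. By (5.4) it contributes $O(2^{-l+lq'\lambda})$, which is summable by (5.1). Thus $\mathcal N(G)\lesssim\|G\|_{q'}$, and duality gives (1.5). ∎

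**Proof of Theorem 1.3.** By Theorem 1.2 and Lemma 2.1a), the restriction index at any point of finite type is twice a Newton distance. By Lemma 2.5, there is a $q_1>q(\phi)$ such that no such index lies in $(q(\phi),q_1]$.

Apply Theorem 1.1 with exponent $q_1$, and let $U$ be a disk about the origin whose closure lies in the interior of the resulting neighborhood. As in the preceding proof, we can arrange that $\partial_e^k(\phi+f)\ne0$ on $\overline U$. Then at each $t\in\overline U$, the function $\phi+f$ is of finite type and $q(\phi+f,t)\le q_1$. It follows that $q(\phi+f,t)\le q(\phi)$.

Now fix $q>q(\phi)$. For each admissible $f$, apply Theorem 1.1 to $\phi+f$ at every point of $\overline U$, and take a finite subcover of $\overline U$. This proves (1.5) on $U$, uniformly on a $C^\infty$ neighborhood of $f$. A bounded set of admissible $f$ has compact closure in $C^\infty(Q)$, and this closure consists of admissible functions. So finitely many such neighborhoods cover it. ∎

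**Proof of Theorem 1.4.** The graph of $\phi_0=|t|^8$ has nonvanishing curvature on $1/2\le|t|\le1$. Let $q\ge2+4/n$. By the Stein–Tomas theorem [St] and scaling, the extension operator for the annulus $2^{-l-1}\le|t|\le2^{-l}$ has $L^2\to L^q$ norm
$$O\big(2^{-l(n/2-(n+8)/q)}\big).$$
These norms are summable when $q>2+16/n$. Thus $q(\phi_0)\le2+16/n$.

Now let $U$ be a bounded neighborhood of a point with $|t|=a>0$. For small $s$, the set $\{t\in U:\big||t|-a\big|<s\}$ has measure at least $cs$. The graph of $\phi_a$ above it lies in a box of volume $O(s^4)$. The first assertion of Lemma 2.4 holds in every dimension, with the same proof. So (1.2) for $\phi_a$ implies $s\lesssim s^{8/q}$ as $s\to0$, and hence $q\ge8$. Since $\phi_a\to\phi_0$ with all derivatives as $a\to0$, the theorem follows. ∎
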